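\documentclass[a4paper,12pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amssymb,amsmath}
\newtheorem{The}{Theorem}[section]
\newtheorem{Lem}[The]{Lemma}
\newtheorem{Prop}[The]{Proposition}
\newtheorem{Cor}[The]{Corollary}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\dbar}{\bar{\partial}}
\newenvironment{proof}[1][Proof]{\noindent{\it #1.}\ }{\hfill$\Box$\par\medskip}

\begin{document}

\begin{center}
{\Large\bf Effective Generation of Multiplier Ideal Sheaves\\[1ex]
by Extension from the Diagonal\footnote{2020 Mathematics Subject Classification: 32C35, 32U05, 32A36}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{1ex}

\noindent{\small{\bf Abstract.} We give a short proof of Popovici's effective local finite generation theorem for the multiplier ideal sheaves $\cI(m\varphi)$ of a psh function $\varphi$. One $\dbar$-equation on a product domain and one Neumann series produce the coefficients of a local section with respect to finitely many generators. When $\varphi$ has analytic singularities, a count of Taylor coefficients bounds the number of generators by $O(m^n)$. Neither Skoda's division theorem nor Bergman kernel asymptotics are used. The argument also shows that the bound on the coefficients is independent of the number of generators, and that it holds for all $m\geq1$, on every smaller concentric ball, without strict plurisubharmonicity.}

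\section{Introduction}

Let $\Omega\subset\C^n$ be a bounded pseudoconvex open set of diameter $d$, and let $\varphi$ be a plurisubharmonic (psh) function on $\Omega$, not identically $-\infty$ on any component. For an integer $m\geq1$ and a measurable set $U\subset\Omega$, we write
\[
\|f\|_U^2:=\int_U|f|^2\,e^{-2m\varphi},
\]
all integrals being taken against Lebesgue measure. If $U$ is open, the holomorphic functions on $U$ with finite norm form a Hilbert space $\cH_U(m\varphi)$. Point evaluations are continuous on it, because $\varphi$ is locally bounded above. The germs of these functions, as $U$ varies, make up the multiplier ideal sheaf $\cI(m\varphi)$. We say that $\varphi$ has {\bf analytic singularities}, with coefficient $c>0$, if locally
\[
\varphi=\frac c2\,\log(|g_1|^2+\dots+|g_N|^2)+O(1)\tag{$\star$}
\]
with $g_1,\dots,g_N$ holomorphic. No regularity is asked of the bounded term. We put $\omega:=i\partial\dbar|z|^2$.

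By Nadel's theorem ([Nad90]), $\cI(m\varphi)$ is coherent, and finitely many elements of $\cH_\Omega(m\varphi)$ generate it over a given compact set. After a first result in [Pop04], Popovici estimated both the number of generators and the size of the coefficients as $m\to+\infty$ ([Pop10, Theorem 1.1]). Our purpose is to give a simpler proof of his theorem. It comes out in the following stronger form.

\begin{The}\label{The:main}
Suppose that $i\partial\dbar\varphi\geq C_0\,\omega$ with $C_0\geq0$. Let $B:=B(x,r)\subset\subset\Omega$ and $B_0:=B(x,r_0)$, where $0<r_0<r$. There is a constant $C$, depending only on $n,r,r_0,d$, such that for every $m\geq1$ one can find an orthonormal basis $(\sigma_{m,j})_{j\geq1}$ of $\cH_\Omega(m\varphi)$ and an integer $N_m$ with the following properties.

\smallskip
\noindent $(a)$ For every $g\in\cH_B(m\varphi)$ there are holomorphic functions $b_{m,j}$ on $B_0$ such that
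\[
g=\sum_{j=1}^{N_m}b_{m,j}\,\sigma_{m,j}\quad\mbox{on }B_0,
\qquad
\sup_{B_0}\sum_{j=1}^{N_m}|b_{m,j}|^2\leq C\int_B|g|^2\,e^{-2m\varphi}.
\]

\noindent $(b)$ For $j\leq N_m$, we have $\|\sigma_{m,j}\|_B^2\geq1-C/(1+2mC_0)$.

\smallskip
\noindent $(c)$ If $\varphi$ has analytic singularities, there is a constant $C_\varphi$, depending only on $\varphi,B,n$, such that $N_m\leq C_\varphi\,m^n$ for all large $m$.
\end{The}

Popovici's statement consists of $(a)$ and $(c)$ for $C_0>0$, for some $r_0$ and for $m\geq m_0(C_0)$, with $C\,N_m$ in place of $C$ and $C=C(n,r,d)$. It follows by taking $r_0=r/2$ and $m_0=1$. Part $(b)$ recovers the additional information in [Pop10, Theorem 3.4] that the generators are concentrated on $B$. The theorem is a local analogue of Siu's effective global generation theorem ([Siu02]).

The only earlier proof we know is that of [Pop10]. There, the number of generators is bounded by extending the Bergman kernel asymptotics of Lindholm ([Lin01]) and Berndtsson ([Ber03]) to singular weights, by means of a resolution of singularities and a separate study of noninteger coefficients. The decomposition is obtained from H\"ormander's estimates and Skoda's division theorem through two nested iterations. The inner one removes a small remainder, and the outer one builds the Taylor series of the $b_{m,j}$.

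We keep three ideas from that proof: the generators are eigenvectors of a concentration operator, a small remainder is absorbed by a geometric series, and the singularities are resolved for $(c)$. The main change is that the point at which $g$ is evaluated becomes a holomorphic parameter in the $\dbar$-equation, so that nothing has to be divided. Apart from textbook facts, we use only H\"ormander's existence theorem and, for $(c)$, Hironaka's theorem. Both are stated below. We do not reprove the Bergman kernel asymptotics of [Pop10], which are results of separate interest.

Popovici also deduces from Skoda's theorem an almost linear decay of $\cI(m\varphi)$ ([Pop10, Theorem 1.2], with $n+2$ in place of $n$ below). This is independent of Theorem \ref{The:main}. We include it because the submean value inequality is enough to prove it.

\begin{The}\label{The:defect}
If $\varphi$ has analytic singularities with coefficient $c$, then $\cI(m\varphi)^p\subset\cI(mp(1-\delta)\varphi)$ for all $\delta>0$, $m\geq n/(c\,\delta)$ and $p\geq1$.
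\end{The}

The paper is arranged as follows. Section \ref{section:eigenvalues} counts the large eigenvalues of the concentration operator, by adapting the classical Poincar\'e--Siegel argument for sections of line bundles ([Sie55]). Section \ref{section:generation} proves Theorem \ref{The:main}. The device used there, extending a function from the diagonal of a product and expanding it in an orthonormal basis, comes from the work on subadditivity of Demailly, Ein and Lazarsfeld ([DEL00]) and of Demailly, Peternell and Schneider ([DPS01]). Popovici uses it for that purpose in [Pop06]. In our setting, one factor of the product carries no weight and serves as the parameter space. Section \ref{section:defect} proves Theorem \ref{The:defect}.

\section{Eigenvalues of concentration operators}\label{section:eigenvalues}

In this section we choose the orthonormal basis and count those of its elements that have substantial mass on $B$. Let $R:\cH_\Omega(m\varphi)\to\cH_B(m\varphi)$ be the restriction map. The following fact is known and is also used in [Pop10]. We give a proof that does not rely on coherence.

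\begin{Lem}\label{Lem:compact}
The operator $R$ is compact.
\end{Lem}

\begin{proof}
Write $\cH:=\cH_\Omega(m\varphi)$ and fix $y\in\bar B$. The ring $\mathcal{O}_y$ is Noetherian, so the ideal generated by the germs of all elements of $\cH$ is generated by finitely many $f_1,\dots,f_q\in\cH$. Hence the closed, convex, symmetric sets
\[
\{f\in\cH\ ;\ |f|\leq k\,(|f_1|+\dots+|f_q|)\ \mbox{ on }\ \Omega\cap B(y,1/k)\},\qquad k=1,2,\dots,
\]
cover $\cH$. By Baire's theorem one of them has an interior point, and therefore contains a ball centred at $0$. Covering $\bar B$ by finitely many of the corresponding balls $B(y,1/k)$, we obtain a function $h\geq0$ such that
\[
\|h\|_B<+\infty,\qquad |f|\leq\|f\|_\Omega\;h\quad\mbox{on $B$, for all }f\in\cH.
\]
A sequence tending weakly to $0$ in $\cH$ is bounded in norm and tends to $0$ pointwise. By dominated convergence, it tends to $0$ for $\|\cdot\|_B$.
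\end{proof}

The operator $T_{B,m}:=R^*R$ is the Toeplitz concentration operator of [Lin01], [Ber03] and [Pop10], whose use goes back to Landau ([Lan67]). It is compact and self-adjoint, and $\langle T_{B,m}f,f\rangle=\|f\|_B^2$. Let $(\sigma_{m,j})_{j\geq1}$ be an orthonormal basis of $\cH_\Omega(m\varphi)$ consisting of eigenvectors, with eigenvalues $\lambda_{m,j}\in[0,1]$. For $f=\sum c_j\,\sigma_{m,j}$ we have
\begin{equation}\label{eqn:mass}
\|f\|_B^2=\sum_j\lambda_{m,j}\,|c_j|^2,\qquad
\|f\|_{\Omega\setminus B}^2=\sum_j(1-\lambda_{m,j})\,|c_j|^2.
\end{equation}
For $t>0$, let $N_m(t)$ be the number of indices $j$ with $\lambda_{m,j}\geq t$. It is finite by Lemma \ref{Lem:compact}.

To bound this number we use Hironaka's theorem in its local analytic form ([Hir64], see also [BM97]). {\it If $g_1,\dots,g_N$ are holomorphic germs at $y\in\C^n$, not all zero, there are a neighbourhood $V$ of $y$, a complex manifold $\tilde V$ and a proper surjective holomorphic map $\mu:\tilde V\to V$, biholomorphic outside nowhere dense analytic sets, such that every point of $\tilde V$ is the centre of coordinates in which the ideal $(g_1\circ\mu,\dots,g_N\circ\mu)$ is generated by a monomial.}

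\begin{Prop}\label{Prop:count}
If $\varphi$ has analytic singularities, there is a constant $C_\varphi$, depending only on $\varphi,B,n$, such that for each $t>0$ we have $N_m(t)\leq C_\varphi\,m^n$ for all large $m$.
\end{Prop}

\begin{proof}
Let $\Delta$ be the unit polydisc of $\C^n$. Apply Hironaka's theorem to the functions in $(\star)$ near each point of $\bar B$, and shrink and rescale the coordinate charts so that each becomes $\Delta$. By properness and compactness, we get finitely many holomorphic maps $\mu_1,\dots,\mu_L:\Delta\to\Omega$, each injective outside a nowhere dense analytic set, such that the sets $\mu_k(\frac12\Delta)$ cover $B$ and $e^{-2\varphi\circ\mu_k}$ is comparable on $\Delta$ to a weight
\[
\rho_k(w)=|w_1|^{-a_{k,1}}\cdots|w_n|^{-a_{k,n}},\qquad a_{k,l}\in[0,+\infty).
\]
Fix an integer $M\geq1$ such that, on $\Delta$ and for all $k$,
\[
2^{-M}\rho_k\leq e^{-2\varphi\circ\mu_k}\leq2^M\rho_k,\qquad\rho_k(w/2)\leq2^M\rho_k(w).
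\]
These data depend only on $\varphi$ and $B$.

Put $K:=2Mm$, and suppose that $f\in\cH_\Omega(m\varphi)$ vanishes to order at least $K$ at each of the points $\mu_k(0)$. Then $F_k:=(f\circ\mu_k)\,\det\mu_k'$ vanishes to order at least $K$ at $0$. By Parseval's identity, the mean of $|F_k(w/2)|^2$ over any torus $\{|w_1|=s_1,\dots,|w_n|=s_n\}\subset\Delta$ is at most $2^{-2K}$ times the mean of $|F_k(w)|^2$. Since $\rho_k$ is constant on these tori,
\[
\int_{\frac12\Delta}|F_k|^2\rho_k^m
=2^{-2n}\int_\Delta|F_k(w/2)|^2\,\rho_k(w/2)^m
\leq2^{Mm-2K}\int_\Delta|F_k|^2\rho_k^m.
\]
Changing variables by $\mu_k$ in the first and third inequalities below, we get
\[
\|f\|_B^2\leq2^{Mm}\sum_{k=1}^L\int_{\frac12\Delta}|F_k|^2\rho_k^m
\leq2^{2Mm-2K}\sum_{k=1}^L\int_\Delta|F_k|^2\rho_k^m
\leq L\,2^{3Mm-2K}\,\|f\|_\Omega^2.
\]
The last factor in front of $\|f\|_\Omega^2$ equals $L\,2^{-Mm}$, which is less than $t$ for large $m$.

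On the other hand, (\ref{eqn:mass}) gives $\|f\|_B^2\geq t\,\|f\|_\Omega^2$ on the span of the $\sigma_{m,j}$ with $\lambda_{m,j}\geq t$. For large $m$, an element of this span is therefore determined by its Taylor coefficients of order less than $K$ at the $L$ points $\mu_k(0)$. Hence $N_m(t)\leq L\,K^n=L\,(2M)^n\,m^n$.
\end{proof}

\section{Finite generation with uniform estimates}\label{section:generation}

We now prove Theorem \ref{The:main}. We need H\"ormander's existence theorem in the following form, which is [H\"or65, Theorem 2.2.1$'$] after the change of coordinates $\zeta_l\mapsto\sqrt{\kappa_l}\,\zeta_l$. {\it Let $D\subset\C^k$ be a pseudoconvex open set, let $\kappa_1,\dots,\kappa_k>0$, and suppose that $\Psi-\sum\kappa_l|\zeta_l|^2$ is psh on $D$. For every smooth $\dbar$-closed form $v=\sum v_l\,d\bar\zeta_l$ on $D$, the equation $\dbar u=v$ has a solution with}
\begin{equation}\label{eqn:Hormander}
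\int_D|u|^2\,e^{-\Psi}\leq\int_D\sum_l\frac{|v_l|^2}{\kappa_l}\,e^{-\Psi},
\end{equation}
{\it provided the right-hand side is finite.} The solution of least norm is the one orthogonal to the holomorphic functions in $L^2(D,e^{-\Psi})$, so it depends linearly on $v$.

It is standard, since the work of H\"ormander and Bombieri ([Bom70]), that a weight with a logarithmic pole at $z$ produces a global function having the same value at $z$ as a given local one. Putting the pole along the diagonal of a product makes this construction holomorphic in $z$. Set
\[
s:=\frac{r-r_0}{3},\qquad
\eta_0:=\frac{e^{d^2}}{s}\Big(\frac ds\Big)^{2n},\qquad
\eta_m:=\frac{\eta_0}{\sqrt{1+2mC_0}}\leq\eta_0.
\]

\begin{Lem}\label{Lem:diagonal}
There are bounded linear operators $E(z):\cH_B(m\varphi)\to\cH_\Omega(m\varphi)$, depending holomorphically on $z\in B_0$, such that for all $g\in\cH_B(m\varphi)$ and $z\in B_0$,
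\[
(E(z)g)(z)=g(z),\qquad
\|E(z)g\|_\Omega\leq(1+\eta_m)\,\|g\|_B,\qquad
\|E(z)g\|_{\Omega\setminus B}\leq\eta_m\,\|g\|_B.
\]
\end{Lem}

\begin{proof}
Translate so that $x=0$, and put $B_1:=B(0,r_0+s)$. Choose a smooth function $\theta$ with compact support in $B$ such that $0\leq\theta\leq1$, $\theta=1$ on $B(0,r_0+2s)$, and $\sum_l|\partial\theta/\partial\bar w_l|^2\leq s^{-2}$. On the pseudoconvex open set $D:=B_1\times\Omega$, with variables $(z,w)$, consider
\[
\Psi:=2m\varphi(w)+2n\log|z-w|+|z|^2+|w|^2,\qquad
v:=\dbar\big(\theta(w)g(w)\big)=g(w)\,\dbar\theta(w).
\]
The function $\Psi-|z|^2-(1+2mC_0)|w|^2$ is psh. The form $v$ involves only the $d\bar w_l$, and $|z-w|\geq s$ on its support. By (\ref{eqn:Hormander}), the least solution $u$ of $\dbar u=v$, which is linear in $g$, satisfies
\begin{equation}\label{eqn:u}
\int_D|u|^2\,e^{-\Psi}\leq\frac{\mathrm{vol}(B_1)}{(1+2mC_0)\,s^{2n+2}}\,\|g\|_B^2.
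\end{equation}
The function $G(z,w):=\theta(w)g(w)-u(z,w)$ is holomorphic on $D$. In particular, $u$ is continuous, and holomorphic in $z$. Since $e^{-\Psi}$ is not integrable near any point of the diagonal, (\ref{eqn:u}) forces $u(z,z)=0$. Thus $G(z,z)=g(z)$ for $z\in B_1$.

For $z\in B_0$, apply the submean value inequality to $|u(\cdot,w)|^2$ on $B(z,s)\subset B_1$, and integrate in $w$. As $|z|$, $|w|$ and $|z-w|$ are at most $d$ on $D$, we obtain
\[
\|u(z,\cdot)\|_\Omega^2\leq\frac{d^{2n}\,e^{2d^2}}{\mathrm{vol}(B(z,s))}\int_D|u|^2\,e^{-\Psi}\leq\eta_m^2\,\|g\|_B^2,
\]
using (\ref{eqn:u}) and $\mathrm{vol}(B_1)/\mathrm{vol}(B(z,s))\leq(d/s)^{2n}$. Define $E(z)g:=G(z,\cdot)=\theta g-u(z,\cdot)$. Both norm estimates follow, since $\|\theta g\|_\Omega\leq\|g\|_B$ and $\theta g=0$ outside $B$.

Finally, the operators $E(z)$ are uniformly bounded, and $z\mapsto(E(z)g)(w)$ is holomorphic for all $g$ and $w$. The point evaluations span a dense subspace of the dual of $\cH_\Omega(m\varphi)$. Hence $z\mapsto E(z)$ is weakly holomorphic, and therefore holomorphic in operator norm.
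\end{proof}

Expanding $E(z)g$ in the basis $(\sigma_{m,j})$ and evaluating at $z$ already expresses $g$ as an infinite combination of the $\sigma_{m,j}$ with holomorphic coefficients. It remains to remove the tail of this series.

\medskip

\begin{proof}[Proof of Theorem \ref{The:main}]
Put $t_m:=1/(1+4\eta_m^2)$ and $N_m:=N_m(t_m)$. Number the basis of Section \ref{section:eigenvalues} so that $\lambda_{m,j}\geq t_m$ exactly when $j\leq N_m$, and let $P$ be the orthogonal projection of $\cH_\Omega(m\varphi)$ onto the span of $\sigma_{m,1},\dots,\sigma_{m,N_m}$. For $j>N_m$ we have $4\eta_m^2\,\lambda_{m,j}\leq1-\lambda_{m,j}$, so (\ref{eqn:mass}) gives
\[
2\eta_m\,\|(I-P)f\|_B\leq\|f\|_{\Omega\setminus B},\qquad f\in\cH_\Omega(m\varphi).
\]
By the last estimate in Lemma \ref{Lem:diagonal}, the operators
\[
S(z):=R\,(I-P)\,E(z):\cH_B(m\varphi)\to\cH_B(m\varphi),\qquad z\in B_0,
\]
have norm at most $1/2$. Given $g\in\cH_B(m\varphi)$, the series $h_z:=\sum_{k\geq0}S(z)^k g$ therefore converges in $\cH_B(m\varphi)$, uniformly in $z\in B_0$. Its sum depends holomorphically on $z$ and satisfies $\|h_z\|_B\leq2\,\|g\|_B$. Moreover,
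\[
g=h_z-S(z)h_z=h_z-E(z)h_z+P\,E(z)h_z\qquad\mbox{as functions on }B.
\]
Evaluate this identity at the point $z$ itself. The first two terms on the right cancel by Lemma \ref{Lem:diagonal}, which leaves
\[
g(z)=\sum_{j=1}^{N_m}b_{m,j}(z)\,\sigma_{m,j}(z),\qquad
b_{m,j}(z):=\langle E(z)h_z,\,\sigma_{m,j}\rangle.
\]
The $b_{m,j}$ are holomorphic on $B_0$, and Bessel's inequality gives
\[
\sum_{j=1}^{N_m}|b_{m,j}(z)|^2\leq\|E(z)h_z\|_\Omega^2\leq4\,(1+\eta_0)^2\,\|g\|_B^2.
\]
This proves $(a)$ with $C:=4(1+\eta_0)^2$.

For $j\leq N_m$ we have $\|\sigma_{m,j}\|_B^2=\lambda_{m,j}\geq t_m\geq1-4\eta_m^2$, which gives $(b)$. Finally, $t_m\geq t_0:=1/(1+4\eta_0^2)$, so $N_m\leq N_m(t_0)$ with $t_0>0$ independent of $m$. Proposition \ref{Prop:count} now gives $(c)$.
\end{proof}

The factor $N_m$ also disappears from the comparison of the Bergman kernel with its partial sum in [Pop10, Corollary 3.6].

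\begin{Cor}
In the notation of Theorem \ref{The:main}, for every $m\geq1$ we have
\[
\sum_{j\geq1}|\sigma_{m,j}|^2\leq C\sum_{j=1}^{N_m}|\sigma_{m,j}|^2\qquad\mbox{on }B_0.
\]
\end{Cor}

\begin{proof}
The value of the left-hand side at $z$ is the supremum of $|f(z)|^2$ over the unit ball of $\cH_\Omega(m\varphi)$. Apply $(a)$ to $Rf$ and use the Cauchy--Schwarz inequality.
\end{proof}

\section{The additivity defect}\label{section:defect}

The argument in this last section is Demailly's submean value estimate ([Dem92, Proposition 3.1]), applied on balls that shrink near the poles of $\varphi$.

\medskip

\begin{proof}[Proof of Theorem \ref{The:defect}]
If $\delta\geq1$, the weight $e^{-2mp(1-\delta)\varphi}$ is locally bounded and there is nothing to prove. Let $\delta<1$, $y\in\Omega$ and $f\in\cI(m\varphi)_y$. Choose a ball $U$ centred at $y$ such that $f\in\cH_U(m\varphi)$, $(\star)$ holds on $U$, and $\gamma:=(\sum|g_j|^2)^{1/2}$ is bounded and Lipschitz on $U$. Let $U'$ be a smaller concentric ball. There is $a>0$ such that, for every $z\in U'$ with $\gamma(z)>0$, the ball $B(z,a\gamma(z))$ lies in $U$ and $\gamma\leq2\gamma(z)$ on it. The submean value inequality on this ball gives
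\[
|f(z)|^2\leq A\,\gamma(z)^{2mc-2n}\,\|f\|_U^2\leq A'\,e^{2m(1-\delta)\varphi(z)},
\]
with $A,A'$ independent of $z$. The second inequality holds because $mc-n\geq mc(1-\delta)$. Consequently, if $f_1,\dots,f_p\in\cI(m\varphi)_y$, then $|f_1\cdots f_p|^2\,e^{-2mp(1-\delta)\varphi}$ is essentially bounded near $y$, hence integrable there.
\end{proof}

\section*{References}

{\setlength{\parindent}{0pt}\setlength{\parskip}{1ex}

[Ber03] \, B. Berndtsson --- {\it Bergman Kernels Related to Hermitian Line Bundles over Compact Complex Manifolds} --- Contemp. Math. {\bf 332}, Amer. Math. Soc., 2003, 1--17.

[BM97] \, E. Bierstone, P. D. Milman --- {\it Canonical Desingularization in Characteristic Zero by Blowing Up the Maximum Strata of a Local Invariant} --- Invent. Math. {\bf 128} (1997), 207--302.

[Bom70] \, E. Bombieri --- {\it Algebraic Values of Meromorphic Maps} --- Invent. Math. {\bf 10} (1970), 267--287.

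[Dem92] \, J.-P. Demailly --- {\it Regularization of Closed Positive Currents and Intersection Theory} --- J. Algebraic Geom. {\bf 1} (1992), 361--409.

[DEL00] \, J.-P. Demailly, L. Ein, R. Lazarsfeld --- {\it A Subadditivity Property of Multiplier Ideals} --- Michigan Math. J. {\bf 48} (2000), 137--156.

[DPS01] \, J.-P. Demailly, T. Peternell, M. Schneider --- {\it Pseudo-effective Line Bundles on Compact K\"ahler Manifolds} --- Internat. J. Math. {\bf 12} (2001), 689--741.

[Hir64] \, H. Hironaka --- {\it Resolution of Singularities of an Algebraic Variety over a Field of Characteristic Zero, I, II} --- Ann. of Math. {\bf 79} (1964), 109--203, 205--326.

[H\"or65] \, L. H\"ormander --- {\it $L^2$ Estimates and Existence Theorems for the $\dbar$ Operator} --- Acta Math. {\bf 113} (1965), 89--152.

[Lan67] \, H. J. Landau --- {\it Necessary Density Conditions for Sampling and Interpolation of Certain Entire Functions} --- Acta Math. {\bf 117} (1967), 37--52.

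[Lin01] \, N. Lindholm --- {\it Sampling in Weighted $L^p$ Spaces of Entire Functions in $\C^n$ and Estimates of the Bergman Kernel} --- J. Funct. Anal. {\bf 182} (2001), 390--426.

[Nad90] \, A. M. Nadel --- {\it Multiplier Ideal Sheaves and K\"ahler--Einstein Metrics of Positive Scalar Curvature} --- Ann. of Math. {\bf 132} (1990), 549--596.

[Pop04] \, D. Popovici --- {\it Coh\'erence des faisceaux d'id\'eaux multiplicateurs avec estimations} --- C. R. Math. Acad. Sci. Paris {\bf 338} (2004), 151--156.

[Pop06] \, D. Popovici --- {\it Regularisation of Currents with Mass Control and Singular Morse Inequalities} --- arXiv:math/0603738.

[Pop10] \, D. Popovici --- {\it Effective Local Finite Generation of Multiplier Ideal Sheaves} --- Ann. Inst. Fourier {\bf 60} (2010), 1561--1594. Statements and proofs are cited from the 2006 preprint, arXiv:math/0603734.

[Sie55] \, C. L. Siegel --- {\it Meromorphe Funktionen auf kompakten analytischen Mannigfaltigkeiten} --- Nachr. Akad. Wiss. G\"ottingen Math.-Phys. Kl. IIa (1955), 71--77.

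[Siu02] \, Y.-T. Siu --- {\it Extension of Twisted Pluricanonical Sections with Plurisubharmonic Weight and Invariance of Semipositively Twisted Plurigenera for Manifolds Not Necessarily of General Type} --- Complex Geometry (G\"ottingen, 2000), Springer, 2002, 223--277.

}

\end{document}
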